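# Optimal Local Algorithms for Learning the Structure of Clusters

Claude

*Autonomous unpublished manuscript*

## Abstract

A cluster has the structure of a meta-graph $H$ if its vertices can be labelled so that almost all of its edges follow the edges of $H$. We give one local algorithm that works for every $H$, with running time independent of the size of the input graph. Up to a constant factor in the error of the target cluster, it matches the basic semidefinite relaxation of the corresponding global problem. It follows that, unless $\mathsf P=\mathsf{NP}$, the structure of a meta-graph can be learned if and only if it has bounded width, and then it can be learned locally.

We also determine the best approximation of the flow ratio in directed graphs. Given a pair of clusters with flow ratio $\phi$, our local algorithm finds a pair with flow ratio $O(\sqrt{\phi\log(1/\phi)})$. This improves the exponent $1/3$ of Macgregor and Sun and answers an open question in Macgregor's thesis. Under the Unique Games Conjecture, no polynomial-time algorithm does better.

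## 1 Introduction

Clusters are often recognised by how they connect to one another. Rival alliances form a nearly bipartite pair, migration sends edges from one region to another, and a supply chain passes through several layers in order. Each pattern is described by a small *meta-graph* $H$, whose vertices are the roles and whose edges are the permitted connections.

Macgregor's thesis [Mac22] asks whether such structure can be learned efficiently. It develops *local* algorithms, which start from one seed vertex and run in time governed by the size of the target cluster. Two patterns are treated:

- For a nearly bipartite pair with error $\phi$, the output has error $O(\sqrt\phi)$.
- For a directed flow with error $\phi$, the output has error $O(\phi^{1/3}\log^{1/2}n)$.

The thesis asks whether the second bound can be improved to $\widetilde O(\sqrt\phi)$, and whether local algorithms exist for general meta-graphs (Open Questions 5 and 6).

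We measure a labelled cluster by its *defect*, which generalises conductance and bipartiteness. Let $f_H(\delta)$ be the worst error of an optimal labelling of a whole graph whose basic semidefinite relaxation has error at most $\delta$. Our first result says that working locally, on an unknown part of the graph, costs only a constant factor inside $f_H$.

**Main Result 1** (See Theorem 5.2 for the formal statement). *Let $H$ be any meta-graph. Given a typical seed in a cluster of volume at most $\gamma$ and defect at most $\phi$, our algorithm finds a cluster of defect at most $f_H(O(\phi))+O(\phi)$. For fixed $\phi$, its running time is polynomial in $\gamma$.*

Nothing is assumed about the rest of the graph or about the internal connectivity of the cluster. The proof has two parts. A nonlinear diffusion finds a region that contains a good piece of the cluster. Then a Cheeger-type inequality, valid for every $H$, turns the search for that piece into an ordinary constraint satisfaction problem. Both parts lose only a constant factor, which lets us transfer the theory of robust satisfiability to local clustering.

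**Main Result 2** (See Corollaries 5.4 and 5.5 for the formal statements). *If $H$ has bounded width, its structure can be learned locally. Otherwise it cannot be learned by any polynomial-time algorithm, unless $\mathsf P=\mathsf{NP}$. Assuming also the Unique Games Conjecture, every guarantee $O(\phi^\alpha)$ with $\alpha<1$ that is achievable in polynomial time is achievable locally.*

The flow ratio is not a defect, since it ignores edges that enter the source cluster or leave the sink cluster. It needs its own algorithm, and it obeys a different law.

**Main Result 3** (See Theorems 6.1 and 6.2 for the formal statements). *Given a typical seed in a pair of clusters of volume at most $\gamma$ and flow ratio at most $\phi$, our algorithm finds a pair of flow ratio $O(\sqrt{\phi\log(1/\phi)/\epsilon})$ in time $\gamma^{1+\epsilon}\,\mathrm{poly}(\phi^{-1}\log\gamma)$. Under the Unique Games Conjecture, the dependence on $\phi$ is optimal even for global algorithms.*

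So the gap between directed and undirected graphs in [Mac22] can be reduced to a factor of $\sqrt{\log(1/\phi)}$, and no further. As in the local theorems of [Mac22], our guarantees concern the quality and size of the output. We do not claim that it overlaps the target.

The paper is organised as follows.

- Section 2 fixes notation, and Section 3 reviews related work.
- Section 4 gives two procedures for exploring a graph around a seed.
- Section 5 proves Main Results 1 and 2.
- Section 6 proves Main Result 3.

## 2 Preliminaries

Graphs may have loops and parallel edges. Algorithms access them through degree and neighbour queries, and arithmetic has unit cost. We assume $\gamma\ge3$ throughout.

### 2.1 Meta-Graphs and Clusters

A **meta-graph** $H$ consists of a finite label set $\Sigma$, an arity $r\ge2$, and finitely many relations contained in $\Sigma^r$. The basic case is $r=2$ with one relation, which is a directed graph on $\Sigma$. Larger $r$ covers hypergraphs.

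An **instance** $G$ has a vertex set and a multiset of edges. Each edge is an $r$-tuple of vertices together with one of the relations. A labelling **satisfies** an edge if it maps the tuple into that relation. The degree $d(v)\geq 1$ counts the occurrences of $v$ in edges, and $\mathrm{vol}(S)=\sum_{v\in S}d(v)$.

A **cluster** is a nonempty vertex set $S$ with a labelling $\sigma:S\to\Sigma$. Its **defect** is

$$
\mathrm{def}(S,\sigma)\triangleq1-\frac{r\cdot\#\{\text{edges inside }S\text{ satisfied by }\sigma\}}{\mathrm{vol}(S)} .
$$

Thus the defect counts both the edges that leave $S$ and the edges that break the pattern. When $H$ is a single undirected edge, it is the bipartiteness $\beta(L,R)$ of [Tre12, Mac22].

### 2.2 The Semidefinite Relaxation

An **SDP solution** for $G$ consists of a unit vector $\mathbf v_0$, vectors $\mathbf v_{ua}$ for vertices $u$ and labels $a$, and a distribution $\mu_e$ on the labellings of each edge $e$. For all $u,v\in e$ we require

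$$
\langle \mathbf v_0,\mathbf v_{ua}\rangle=\mu_e(u\mapsto a),\qquad \langle \mathbf v_{ua},\mathbf v_{vb}\rangle=\mu_e(u\mapsto a,\ v\mapsto b).
$$

Its **error** is the average over $e$ of $\mu_e(e\text{ is not satisfied})$. The solution is **strong** if such distributions also exist for every set of at most three vertices.

Let $f_H(\delta)$ be the supremum, over instances having an SDP solution of error at most $\delta$, of the least fraction of edges violated by a labelling.

### 2.3 The Flow Ratio

For disjoint vertex sets $L,R$ of a directed graph, the **flow ratio** is

$$
F(L,R)\triangleq1-\frac{2w(L,R)}{\mathrm{vol}_{\rm out}(L)+\mathrm{vol}_{\rm in}(R)},
$$

where $w(L,R)$ counts the edges from $L$ to $R$. The **semi-double cover** [MS21] is the undirected graph with twins $u_1,u_2$ for each vertex $u$, and an edge $\{u_1,v_2\}$ for each edge $(u,v)$. A set in the cover is **simple** if it contains no pair of twins. Simple sets are exactly the sets $L_1\cup R_2$, and $F(L,R)$ is the number of edges leaving $L_1\cup R_2$ divided by its volume.

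## 3 Related Work

**Local clustering.** Local algorithms based on random walks go back to Spielman and Teng [ST13] and Andersen, Chung and Lang [ACL06]. The trade-off between conductance $O(\sqrt{\phi/\epsilon})$ and volume $\gamma^{1+\epsilon}$ is due to Kwok and Lau [KL12] and Andersen et al. [AOPT16], building on [ABS15]. Our Lemma 4.3 is a version of their argument.

Flow-based methods [OZ14, WFH+17, FWY20] avoid the square root when the cluster is well connected or a good seed set is given. We take from them the idea of capping the flow on an edge, and we use a pruning step in the spirit of [SW19]. For structured clusters, the closest results are those of Li and Peng [LP13] and Macgregor and Sun [MS21].

**Constraint satisfaction.** We use three published theorems. The Unique Games Conjecture [Kho02] is abbreviated UGC. A proof of it has been announced [OAI26], but we treat it as a hypothesis.

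**Theorem 3.1** ([RS09]). *For every $H$ and $\zeta>0$ there is an algorithm, with running time $c(H,\zeta)$ times a polynomial in the instance size, with the following property. If the instance has an SDP solution of error at most $\delta$, the algorithm violates at most an $f_H(\delta+\zeta)+\zeta$ fraction of the edges.*

**Theorem 3.2** ([Rag08]). *Assume UGC, and let $\delta<\delta'$ and $\kappa<f_H(\delta)$. It is $\mathsf{NP}$-hard to distinguish instances in which some labelling violates at most a $\delta'$ fraction of the edges from those in which every labelling violates more than a $\kappa$ fraction.*

A meta-graph has **bounded width** if a local consistency algorithm decides whether all edges of an instance can be satisfied. Examples include bipartite graphs, directed paths, directed cycles and transitive tournaments. The triangle does not have bounded width.

**Theorem 3.3.** *Let $r=2$.*

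1. *([BK16]) If $H$ has bounded width, a randomised polynomial-time algorithm rounds any strong SDP solution of error at most $\delta$ to a labelling of error $O(\log\log(1/\delta)/\log(1/\delta))$.*
2. *([DK13], using [Hås01]) Otherwise, unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm finds labellings whose error tends to zero with the optimal error.*

## 4 Exploring a Marked Cluster

In this section $G$ is undirected and a loop counts twice towards a degree. A **marked cluster** is a vertex set $S$ together with a set of marked edges that includes every edge leaving $S$. The algorithm sees neither $S$ nor the marks.

The unmarked edges inside $S$ are called **good**, and $b(v)$ is the number of ends of marked edges at $v$. For $z:S\to\mathbb R_{\ge0}$, let

$$
\mathrm{TV}(z)\triangleq\sum_{uv\text{ good}}|z(u)-z(v)|,\qquad \mathrm{cost}(z)\triangleq\mathrm{TV}(z)+\sum_{v\in S}b(v)z(v).
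$$

We identify sets with their indicator functions. So $\mathrm{cost}(A)$ counts the edge ends in $A$ whose edge is marked or leaves $A$. Since $\mathrm{cost}(z)=\int_0^\infty\mathrm{cost}(\{z>t\})\,dt$, every nonzero $z$ has a nonempty level set $A$ with

$$
\frac{\mathrm{cost}(A)}{\mathrm{vol}(A)}\le\frac{\mathrm{cost}(z)}{\sum_vd(v)z(v)}. \tag{1}
$$

Throughout the section, $\mathrm{vol}(S)\le\gamma$ and $\mathrm{cost}(S)\le\phi\,\mathrm{vol}(S)$, with $0<\phi\le1/20$. A statement holds for **typical seeds** if it holds for all $s$ in a subset of $S$ of volume at least $\mathrm{vol}(S)/2$.

### 4.1 Exploration by a Capped Diffusion

For $a,c\ge0$ define

$$
M(a,c)\triangleq\mathrm{median}\Big\{(1-\phi)a,\ \frac{a+c}2,\ a+\phi c\Big\}.
$$

This function is nondecreasing in both arguments, and $M(a,c)\ge(1-\phi)a$. If $a\ge c$, then $M(a,c)=a-J$ and $M(c,a)=c+J$, where $J=\min\{\phi a,(a-c)/2\}$. In words, an edge equalises its ends but never carries more than a $\phi$ fraction of the larger value.

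**Algorithm 1: Explore$(s,\gamma,\phi)$**

1. Set $\xi=(\phi^2/\gamma)^3$, $T=\lceil\phi^{-2}\ln\gamma\rceil$ and $y_0=\mathbf 1_s/d(s)$.
2. For $t<T$, set $y_{t+1}(u)=\frac1{d(u)}\sum_{v\sim u}M(y_t(u),y_t(v))$, and replace entries below $\xi$ by zero.
3. Return $U=\bigcup_{t<T}\mathrm{supp}(y_t)$.

The mass $\sum_v d(v)y_t(v)$ never exceeds $1$. Hence $\mathrm{vol}(U)\le T/\xi$, and the running time is $\mathrm{poly}(\gamma/\phi)$. We analyse the algorithm through the cube root of the diffusion.

**Lemma 4.1.** *For $a\ge c\ge0$,*

$$
M(a,c)^{1/3}+M(c,a)^{1/3}\ \ge\ a^{1/3}+c^{1/3}+\tfrac23\phi\,(a^{1/3}-c^{1/3})-6\phi^2a^{1/3}.
$$

*Proof.* By homogeneity assume $a=1$. Let $\Delta$ be the left side minus $1+c^{1/3}$. If $1-c\le2\phi$, then $\Delta\ge0$ by concavity, and the claim follows from $1-c^{1/3}\le2\phi$.

Otherwise $J=\phi$. Put $w=(c+\phi)/(1-\phi)<1$. By concavity,

$$
\Delta\ge\tfrac\phi3\big((c+\phi)^{-2/3}-(1-\phi)^{-2/3}\big)\ge\tfrac\phi3\big(w^{-2/3}-1\big).
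$$

If $w\le1/8$, then $\Delta\ge\phi$, which suffices. If $w>1/8$, the AM–GM inequality $\frac13w^{-2/3}+\frac23w^{1/3}\ge1$ gives $\Delta\ge\frac23\phi(1-w^{1/3})$. Finally, $w^{1/3}-c^{1/3}\le(w-c)w^{-2/3}\le 2\phi\cdot4$. ∎

**Lemma 4.2.** *For typical seeds, the output $U$ of Explore contains a nonempty set $A\subseteq S$ with $\mathrm{cost}(A)\le110\phi\,\mathrm{vol}(A)$.*

*Proof.* We first prune $S$. While some $A\subseteq S$ has $\sum_{v\in A}b(v)>\mathrm{TV}(A)+2\phi\,\mathrm{vol}(A)$, delete $A$ and mark the edges between $A$ and the remaining set. Each deletion lowers $\sum_vb(v)$ by more than $2\phi\,\mathrm{vol}(A)$, so less than half of the volume is deleted. The cost of a subset of the remaining set does not change.

Rename the remaining set $S$, and let $s$ be any of its vertices. Integrating over level sets gives, for all $z\ge0$,

$$
\sum_vb(v)z(v)\le\mathrm{TV}(z)+2\phi\sum_vd(v)z(v). \tag{2}
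$$

Define a process on $S$ that loses mass along marked edges. Let $x_0=y_0$ and

$$
x_{t+1}(u)=\frac1{d(u)}\Big[\sum_{uv\text{ good}}M(x_t(u),x_t(v))+b(u)(1-\phi)x_t(u)\Big],
$$

again replacing entries below $\xi$ by zero. Monotonicity of $M$ and the bound $M(a,c)\ge(1-\phi)a$ give $x_t\le y_t$. So $x_t$ is supported in $U\cap S$ for $t<T$.

Let $z_t=x_t^{1/3}$ and $\Psi_t=\sum_vd(v)z_t(v)$. Then $\Psi_0\ge1$, and $\Psi_t\le\gamma^{2/3}$ by Hölder's inequality. To bound $\Psi_{t+1}$ from below, apply concavity at each vertex, Lemma 4.1 on each good edge, and $(1-\phi)^{1/3}\ge1-\phi/2$ on the marked ends. Truncation costs at most $\gamma\xi^{1/3}=\phi^2$. Whenever $\Psi_t\ge1$, we obtain

$$
\begin{aligned}
\Psi_{t+1}&\ge\Psi_t+\phi\Big[\tfrac23\mathrm{TV}(z_t)-\tfrac12\sum_vb(v)z_t(v)-6\phi\Psi_t\Big]-\phi^2\\
&\ge\Psi_t+\phi\Big[\tfrac16\mathrm{TV}(z_t)-8\phi\Psi_t\Big],
\end{aligned}
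$$

where the second inequality uses (2).

Thus $\Psi_{t+1}\ge(1+\phi^2)\Psi_t$ as long as $\mathrm{TV}(z_t)\ge54\phi\Psi_t$. Since $(1+\phi^2)^T>\gamma^{2/3}$, some $t<T$ has $\Psi_t\ge1$ and $\mathrm{TV}(z_t)<54\phi\Psi_t$. By (2), $\mathrm{cost}(z_t)\le110\phi\Psi_t$, and (1) completes the proof. ∎

### 4.2 Exploration by a Random Walk

A random walk explores a smaller region and gives a weaker certificate. Write $\langle f,g\rangle=\sum_{v\in S}d(v)f(v)g(v)$ and

$$
\mathcal E(f)\triangleq\sum_{uv\text{ good}}(f(u)-f(v))^2+\sum_vb(v)f(v)^2 .
$$

**Lemma 4.3.** *Let $0<\epsilon\le1$. Given $s$, one can compute in time $\gamma^{1+\epsilon}\mathrm{poly}(\phi^{-1}\log\gamma)$ a set $U$ of volume $O(\gamma^{1+\epsilon})$ with the following property. For typical seeds, some nonzero $g\ge0$ supported in $U\cap S$ satisfies $\mathcal E(g)\le(200\phi/\epsilon)\|g\|^2$.*

*Proof.* Write $\mathcal E(f)=\langle f,\mathcal Lf\rangle$ with $\mathcal L$ self-adjoint, and let $Q=I-\mathcal L/2$. This is the lazy walk killed on marked edges. It is positive semi-definite and has nonnegative entries. Put

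$$
T=\lceil\epsilon\ln\gamma/(10\phi)\rceil,\qquad m=(1-4\phi)^T/8 .
$$

Since $1-4\phi\ge e^{-5\phi}$, we have $m^2\ge\gamma^{-\epsilon}/110$.

Let $\Pi$ project onto the eigenvalues of $\mathcal L$ that are at most $8\phi$. Then $\|\mathbf 1-\Pi\mathbf 1\|^2\le\mathrm{vol}(S)/8$. For any $A\subseteq S$ with at least half of the volume, this gives $\langle\mathbf 1_A,\Pi\mathbf 1\rangle\ge\mathrm{vol}(A)/2$, and hence $\|\Pi\mathbf 1_A\|^2\ge\mathrm{vol}(A)/8$. Therefore

$$
\langle\mathbf 1_A,Q^T\mathbf 1\rangle\ge\langle\mathbf 1_A,Q^T\mathbf 1_A\rangle\ge m\,\mathrm{vol}(A).
$$

It follows that $(Q^T\mathbf 1)(s)\ge m$ for typical seeds.

For such a seed let $q_0=\mathbf 1_s/d(s)$ and $q=Q^Tq_0$. Then $m\le\langle q,\mathbf 1\rangle\le1$, so $\|q\|^2\ge m^2/\gamma$. The sequence $a_j=\langle q_0,Q^jq_0\rangle$ is log-convex and $a_0\le1$. Hence

$$
\frac{\mathcal E(q)}{\|q\|^2}=2\Big(1-\frac{a_{2T+1}}{a_{2T}}\Big)\le\frac{\ln(\gamma/m^2)}T\le\frac{100\phi}\epsilon .
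$$

Let $\xi=m^2/(4\gamma)$ and $g=(q-\xi)_+$. Then $\|g\|^2\ge\|q\|^2-2\xi\ge\|q\|^2/2$ and $\mathcal E(g)\le\mathcal E(q)$.

The algorithm applies $T$ steps of the ordinary lazy walk operator to $q_0$, deleting entries below $\xi/(2T)$ after each step. The result is pointwise at least $q-\xi/2$. So the set $U$ where it is at least $\xi/2$ contains $\mathrm{supp}(g)$. We have $\mathrm{vol}(U)\le2/\xi$, and the running time is $O(T^2/\xi)$. ∎

## 5 Algorithm for General Meta-Graphs

### 5.1 A Cheeger-type Inequality

Given a region $U$, we must find a well-structured subset of it. We relax this problem using partial labellings, in which the symbol $\perp$ means "not in the cluster".

Take one **block** $e\cap U$ for each edge $e$ meeting $U$, and one for each set of at most three vertices of $U$. The program has vectors $\mathbf x_{ua}$ for $u\in U$ and $a\in\Sigma$. For each block $B$ it has a nonnegative measure $\nu_B$ on the maps $B\to\Sigma\cup\{\perp\}$ that are not identically $\perp$. The constraints are

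$$
\langle\mathbf x_{ua},\mathbf x_{vb}\rangle=\nu_B(u\mapsto a,\ v\mapsto b)\quad(u,v\in B),\qquad\sum_{u\in U}d(u)m_u=1,
$$

where $m_u\triangleq\sum_a\|\mathbf x_{ua}\|^2$. Put $m_u=0$ outside $U$.

For an edge $e$, write $\nu_e$ for the measure of its block. Let $\delta_e$ be the $\nu_e$-measure of the maps that fail to label all of $e$ or that violate $e$. The objective is to minimise $\sum_e\delta_e$, and we call the optimum $\lambda(U)$. A cluster $(A,\sigma)$ inside $U$ gives a solution by placing mass $1/\mathrm{vol}(A)$ on its restrictions to the blocks. Hence $\lambda(U)\le\mathrm{def}(A,\sigma)$.

**Theorem 5.1** (Cheeger-type inequality for meta-graphs). *From a solution of value $\delta\le1/(4r)$, one can compute in polynomial time a nonempty set $S'\subseteq U$ and a strong SDP solution for the edges inside $S'$ such that:*

1. *the SDP solution has error at most $4r\delta$;*
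2. *any labelling of $S'$ that violates a $\kappa$ fraction of the edges inside $S'$ has defect at most $\kappa+2r\delta$.*

*In particular, if $\lambda(U)\le1/(4r)$, then the least defect $\beta_H(U)$ of a cluster inside $U$ satisfies*

$$
\lambda(U)\le\beta_H(U)\le f_H(4r\lambda(U))+2r\lambda(U).
$$

*Proof.* Let $U_+=\{u:m_u>0\}$. We first build an SDP solution on $U_+$, and then choose $S'$ as a level set of $m$.

For a block $B\subseteq U_+$, draw an infinite sequence of independent samples from $\nu_B/|\nu_B|$, where $|\nu_B|$ is the total mass. Give each vertex the first label other than $\perp$ that it receives, and let $\mu_B$ be the law of the resulting labelling. This is a form of correlated sampling [Bro97]. Its marginals are $p_{ua}=\|\mathbf x_{ua}\|^2/m_u$. If the first sample satisfies an edge $e$, so does the final labelling. Thus

$$
\mu_e(e\text{ is not satisfied})\le\frac{\delta_e}{|\nu_e|}\le\frac{\delta_e}{\max_{u\in e}m_u}. \tag{3}
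$$

The main point is that the pair marginals of these distributions come from a single family of vectors. For $u,v\in U_+$ put

$$
\mathbf x_u=\sum_a\mathbf x_{ua},\qquad \mathbf y_{ua}=\mathbf x_{ua}-p_{ua}\mathbf x_u,\qquad n_{uv}=m_u+m_v-\langle\mathbf x_u,\mathbf x_v\rangle .
$$

The vectors $\mathbf x_{ua}$ of one vertex are orthogonal. So $\|\mathbf x_u\|^2=m_u$, and $n_{uv}>0$.

For $u,v\in B$, the number $n_{uv}$ is the measure of the maps that label $u$ or $v$. Consider the first sample of this kind. It labels both vertices, or it labels one and the other is labelled independently later. Therefore

$$
\begin{aligned}
n_{uv}\,\mu_B(u\mapsto a,v\mapsto b)&=\langle\mathbf x_{ua},\mathbf x_{vb}\rangle+\big(m_up_{ua}-\langle\mathbf x_{ua},\mathbf x_v\rangle\big)p_{vb}+p_{ua}\big(m_vp_{vb}-\langle\mathbf x_u,\mathbf x_{vb}\rangle\big)\\
&=n_{uv}\,p_{ua}p_{vb}+\langle\mathbf y_{ua},\mathbf y_{vb}\rangle .
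\end{aligned}
$$

This also holds for $u=v$. Now

$$
\frac1{n_{uv}}=\int_0^\infty e^{-tm_u}\,e^{-tm_v}\,e^{t\langle\mathbf x_u,\mathbf x_v\rangle}\,dt
$$

is a positive semi-definite kernel. By the Schur product theorem, there are vectors $\mathbf w_{ua}$ with Gram matrix $\langle\mathbf y_{ua},\mathbf y_{vb}\rangle/n_{uv}$. Take a unit vector $\mathbf v_0$ orthogonal to all of them, and set $\mathbf v_{ua}=p_{ua}\mathbf v_0+\mathbf w_{ua}$. Together with the distributions $\mu_B$, these vectors form a strong SDP solution.

Let $S_t=\{u:m_u>t\}$, so that $\int_0^\infty\mathrm{vol}(S_t)\,dt=1$. The thresholds $t$ for which $S_t$ cuts an edge $e$ have total length $\max_em_u-\min_em_u$. This is at most $\delta_e$, because $|\nu_e|\ge\max_em_u$ while the maps that label all of $e$ have measure at most $\min_em_u$. The thresholds with $e\subseteq S_t$ have total length $\min_em_u$. By (3), some nonempty $S'=S_t$ therefore satisfies

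$$
\#\{\text{edges cut by }S'\}+\sum_{e\subseteq S'}\mu_e(e\text{ is not satisfied})\le2\delta\,\mathrm{vol}(S').
$$

If $I$ edges lie inside $S'$, then $rI\ge(1-2r\delta)\mathrm{vol}(S')\ge\mathrm{vol}(S')/2$. Both statements follow. ∎

### 5.2 Design and Analysis of the Algorithm

The **underlying graph** of an instance joins every two positions of every edge. It multiplies all degrees by $r-1$, and it can be accessed locally.

**Algorithm 2: LocalStructure$(s,\gamma,\phi)$**

1. Compute $U=\text{Explore}(s,(r-1)\gamma,\phi)$ in the underlying graph.
2. Find a solution of the program for $U$ with value at most $\lambda(U)+\phi$.
3. Compute $S'$ and the SDP solution of Theorem 5.1.
4. Label $S'$ with a rounding algorithm and return the resulting cluster.

**Theorem 5.2.** *There is a constant $C=C(r)$ such that the following holds. Let $(S,\sigma)$ be a cluster of volume at most $\gamma$ and defect at most $\phi<1/C$. For typical seeds in $S$, Steps 1–3 take time $\mathrm{poly}(\gamma/\phi)$ and produce a strong SDP solution of error at most $C\phi$ on a set $S'$ of volume $\mathrm{poly}(\gamma/\phi)$.*

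*If Step 4 violates a $\kappa$ fraction of the edges inside $S'$, the output has defect at most $\kappa+C\phi$. In particular, the algorithm achieves defect $f_H(C\phi)+C\phi$ in time $c(H,\phi)\,\mathrm{poly}(\gamma)$.*

*Proof.* In the underlying graph, mark every edge that comes from an edge of the instance not satisfied inside $S$. Then $\mathrm{cost}(S)/\mathrm{vol}(S)=\mathrm{def}(S,\sigma)\le\phi$, with the volume taken in the underlying graph. Lemma 4.2 gives $A\subseteq U\cap S$ whose cost is at most $110\phi$ times its volume there.

Suppose a vertex of $A$ occurs in an edge that is not satisfied inside $A$. That edge is either marked or contains a vertex outside $A$, so the occurrence contributes at least one to $\mathrm{cost}(A)$. Hence $\mathrm{def}(A,\sigma)\le110(r-1)\phi$, and Step 2 finds a solution of value at most $110r\phi$.

The program has size polynomial in $\mathrm{vol}(U)$. It is strictly feasible, as the uniform measure on all partial labellings of $U$ shows, so Step 2 takes polynomial time. Now apply Theorem 5.1, and then Theorem 3.1 with $\zeta=\phi$. ∎

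**Remark 5.3.** Step 1 may use Lemma 4.3 instead. The Cauchy–Schwarz inequality gives $\mathrm{cost}(g^2)\le\sqrt{2\mathcal E(g)}\,\|g\|+\mathcal E(g)$. By (1), Theorem 5.2 then holds with $\phi$ replaced by $O(\sqrt{\phi/\epsilon})$ in the error bounds. This version reads only $\gamma^{1+\epsilon}\mathrm{poly}(\phi^{-1}\log\gamma)$ edges and outputs a set of volume $O(\gamma^{1+\epsilon})$.

Any SDP rounding algorithm can be used in Step 4. For example, if every relation is a permutation of $k$ labels, as for a directed $k$-cycle, the rounding of [CMM06] gives defect $O(\sqrt{\phi\log k})$ in time $\mathrm{poly}(\gamma/\phi)$.

### 5.3 Which Structures Can Be Learned

Let $g\le1$ be nondecreasing. An algorithm has **guarantee** $g$ if, given $\phi$ and an instance containing a cluster of defect at most $\phi$, it finds a cluster of defect at most $g(\phi)$. It may read the whole instance.

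Following Trevisan [Tre12], we can use such an algorithm to label a whole instance. Repeatedly run it with every candidate value of $\phi$, keep the best cluster found, and delete all edges that meet this cluster.

Suppose some labelling violates at most a $\delta$ fraction of the edges. When a $\theta$ fraction of the edges remains, the remaining instance is itself a cluster of defect at most $\delta/\theta$. The cluster found has volume at most $r$ times the number of edges deleted, so at most an $r\,g(\delta/\theta)$ fraction of those edges is left unsatisfied. The final labelling therefore has error at most

$$
r\,\bar g(\delta),\qquad\text{where }\ \bar g(\delta)\triangleq\int_0^1g(\delta/\theta)\,d\theta. \tag{4}
$$

**Corollary 5.4** (Dichotomy). *Let $r=2$.*

1. *If $H$ has bounded width, then LocalStructure achieves defect $O(\log\log(1/\phi)/\log(1/\phi))$ in randomised time $\mathrm{poly}(\gamma/\phi)$.*
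2. *Otherwise, unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm has a guarantee with $g(\phi)\to0$ as $\phi\to0$.*

*Proof.* For the first statement, use Theorem 3.3(1) in Step 4. For the second, $g\to0$ implies $\bar g\to0$ by dominated convergence, so (4) contradicts Theorem 3.3(2). ∎

**Corollary 5.5** (Optimality). *Assume UGC and $\mathsf P\ne\mathsf{NP}$. If a polynomial-time algorithm has guarantee $g$ for $H$, then LocalStructure achieves defect $r\,\bar g(2C\phi)+C\phi$. In particular, if $g(\phi)=O(\phi^\alpha)$ with $\alpha<1$, then LocalStructure achieves defect $O(\phi^\alpha)$.*

*Proof.* Theorem 3.2 and (4) give $f_H(\delta)\le r\,\bar g(2\delta)$, and we apply Theorem 5.2. For the last statement, $\int_0^1(\delta/\theta)^\alpha d\theta=\delta^\alpha/(1-\alpha)$. ∎

## 6 Algorithm for Directed Graphs

### 6.1 Design and Analysis of the Algorithm

We work in the semi-double cover, where the task is to find a simple set with few leaving edges. Simplicity is built into the relaxation as a penalty on twins. Let $c_u=\min\{d(u_1),d(u_2)\}$. For vectors $\mathbf v_i$ that vanish outside a region $U$ and satisfy $\sum_id(i)\|\mathbf v_i\|^2=1$, define

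$$
\Lambda(\mathbf v)\triangleq\sum_{ij\in E}\|\mathbf v_i-\mathbf v_j\|^2+\sum_uc_u\langle\mathbf v_{u_1},\mathbf v_{u_2}\rangle_+ .
$$

Write $m_i=\|\mathbf v_i\|^2$ and $\hat{\mathbf v}_i=\mathbf v_i/\|\mathbf v_i\|$.

**Algorithm 3: LocalFlow$(s,\gamma,\phi,\epsilon)$**

1. Compute $U$ by Lemma 4.3, and minimise $\Lambda$ to within an additive $\phi$.
2. Draw a standard Gaussian vector $\mathbf z$. With $t^2=8\ln(1/\phi)$, set $y_i=m_i\exp(t\langle\mathbf z,\hat{\mathbf v}_i\rangle-t^2/2)$, and $y_i=0$ if $m_i=0$.
3. Among the nonempty level sets of $y$, choose $A$ to minimise $\big(|E(A,\overline A)|+\sum_{u:\,u_1,u_2\in A}c_u\big)/\mathrm{vol}(A)$.
4. From each pair of twins in $A$, delete one of smaller degree.
5. Repeat Steps 2–4 $O(\phi^{-8})$ times, and return the best simple set found.

Step 2 is a smooth variant of the orthogonal separators of [ChMM06].

**Theorem 6.1.** *Let $0<\phi\le1/20$ and $0<\epsilon\le1$. Suppose $F(L,R)\le\phi$ and $\mathrm{vol}_{\rm out}(L)+\mathrm{vol}_{\rm in}(R)\le\gamma$. For typical seeds in $L_1\cup R_2$, with probability at least $0.9$, LocalFlow returns disjoint sets $L',R'$ with*

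$$
F(L',R')=O\Big(\sqrt{\phi\log(1/\phi)/\epsilon}\Big),\qquad\mathrm{vol}_{\rm out}(L')+\mathrm{vol}_{\rm in}(R')=O(\gamma^{1+\epsilon}).
$$

*The running time is $\gamma^{1+\epsilon}\mathrm{poly}(\phi^{-1}\log\gamma)$.*

Taking $\epsilon=1/\ln\gamma$ gives volume $O(\gamma)$ and flow ratio $\widetilde O(\sqrt\phi)$, which answers Open Question 5 of [Mac22]. The running time depends on a higher power of $1/\phi$ than the algorithm given there.

*Proof.* Apply Lemma 4.3 to $S=L_1\cup R_2$, marking only the edges that leave it. The function $g$ is supported on a simple set, so it pays no penalty. Step 1 therefore finds vectors with $\Lambda\le\delta\triangleq201\phi/\epsilon$. We may assume $\delta\le1$, since a flow ratio never exceeds $1$. Let

$$
W=\sum_id(i)y_i,\qquad Z=\sum_{ij\in E}|y_i-y_j|+\sum_uc_u\min\{y_{u_1},y_{u_2}\}.
$$

Then $\mathbb EW=1$, and $\mathbb EW^2\le e^{t^2}=\phi^{-8}$ by Minkowski's inequality.

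We first bound the edge terms of $Z$. The ratio $y_i/m_i$ is the density of a Gaussian with mean $t\hat{\mathbf v}_i$ relative to the standard one. Two such densities have $L^1$ distance at most $t\|\hat{\mathbf v}_i-\hat{\mathbf v}_j\|$. Using also $\|\mathbf v_i-\mathbf v_j\|^2\ge\|\mathbf v_i\|\|\mathbf v_j\|\|\hat{\mathbf v}_i-\hat{\mathbf v}_j\|^2$, we get

$$
\mathbb E|y_i-y_j|\le|m_i-m_j|+t\min\{\|\mathbf v_i\|,\|\mathbf v_j\|\}\,\|\mathbf v_i-\mathbf v_j\| .
$$

By the Cauchy–Schwarz inequality, the sum over the edges is at most $(\sqrt2+t)\sqrt\delta$.

For twins $i,j$,

$$
\mathbb E\min\{y_i,y_j\}\le\mathbb E\sqrt{y_iy_j}=\sqrt{m_im_j}\,e^{-t^2\|\hat{\mathbf v}_i-\hat{\mathbf v}_j\|^2/8}\le\phi\sqrt{m_im_j}+2\langle\mathbf v_i,\mathbf v_j\rangle_+ .
$$

The last step distinguishes whether $\langle\hat{\mathbf v}_i,\hat{\mathbf v}_j\rangle\le1/2$. The twins therefore contribute at most $\phi+2\delta$. Altogether $\mathbb EZ\le\kappa$ for some $\kappa=O(t\sqrt\delta)$.

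Since $\mathbb E[W-Z/(2\kappa)]\ge1/2$, the Cauchy–Schwarz inequality gives $\Pr[Z<2\kappa W]\ge\phi^8/4$. On this event, integrating over the level sets shows that the ratio in Step 3 is at most $2\kappa$. Step 4 adds at most $c_u$ leaving edges for each pair of twins and keeps at least half of the volume. The resulting flow ratio is at most $4\kappa$.

It remains to implement Step 1. After scaling $\mathbf v_i$ by $\sqrt{d(i)}$, the Gram matrix $X$ has trace one, and $\Lambda=\max_\theta\langle M_\theta,X\rangle$. Here $\theta$ assigns a number in $[0,1]$ to each pair of twins. Each $M_\theta$ has norm at most $3$ and $O(\mathrm{vol}(U))$ nonzero entries.

We use the matrix multiplicative weights method [AK16], playing approximate best responses $\theta$. By its regret bound, one of the first $O(\zeta^{-2}\log|U|)$ iterates is within $O(\zeta)$ of the optimum. As in [AK16], random projection computes vectors for an iterate in time $\mathrm{vol}(U)\,\mathrm{poly}(\zeta^{-1}\log|U|)$, with error at most $\zeta\sqrt{X_{ii}X_{jj}}$ in each entry. This changes every $\langle M_\theta,X\rangle$ by $O(\zeta)$. Take $\zeta$ to be a small multiple of $\phi$. ∎

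### 6.2 Hardness of Improving the Guarantee

**Theorem 6.2.** *Assume UGC, and let $\phi>0$ be a sufficiently small constant. The following problem is $\mathsf{NP}$-hard under Turing reductions: given a directed multigraph containing a pair with flow ratio at most $\phi$, find a pair with flow ratio at most $10^{-4}\sqrt{\phi\ln(1/\phi)}$.*

We first show that the flow ratio can express arbitrary conflicts between vertices. Let $P$ and $Q$ be symmetric probability distributions on $\Omega\times\Omega$ with the same marginal $\pi$. For $S\subseteq\Omega$ put

$$
\mathrm{val}(S)\triangleq\frac{P(S,\overline S)+Q(S,S)}{\pi(S)} .
$$

**Lemma 6.3.** *One can construct in polynomial time a weighted directed graph with the following properties.*

1. *If $Q(S,S)=0$, then some pair has flow ratio $\mathrm{val}(S)/4$.*
2. *From any pair with flow ratio $F\le1/14$, one can compute $S$ with $\mathrm{val}(S)\le48F$.*

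*Proof.* The vertices are $a_\omega$, $b_\omega$ and $z_{\omega\omega'}$ for $\omega,\omega'\in\Omega$. The edges are:

- $a_\omega\to b_\omega$, of weight $\pi(\omega)$;
- $a_\omega\to b_{\omega'}$, of weight $P(\omega,\omega')$;
- $a_\omega\to z_{\omega\omega'}$ and $z_{\omega\omega'}\to b_{\omega'}$, each of weight $Q(\omega,\omega')$.

Write $F(L,R)=N/D$, where $D=\mathrm{vol}_{\rm out}(L)+\mathrm{vol}_{\rm in}(R)$. Then $N$ is the weight of the edges for which exactly one of "the tail is in $L$" and "the head is in $R$" holds.

For the first statement, take

$$
L=\{a_\omega:\omega\in S\}\cup\{z_{\omega\omega'}:\omega'\in S\},\qquad R=\{b_\omega:\omega\in S\}\cup\{z_{\omega\omega'}:\omega\in S\}.
$$

These sets are disjoint once isolated vertices are discarded. We have $N=2P(S,\overline S)$ and $D=8\pi(S)$.

For the second, let $S=\{\omega:a_\omega\in L\}$ and $S'=\{\omega:b_\omega\in R\}$. No vertex $z_{\omega\omega'}$ lies in both $L$ and $R$, so

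$$
N\ge\pi(S\triangle S')+P(S,\overline{S'})+Q(S,S').
$$

Hence $P(S,\overline S)+Q(S,S)\le2N$. Every edge has its tail at some $a_\omega$ or its head at some $b_\omega$. Thus

$$
D=N+2w(L,R)\le N+6\pi(S)+6\pi(S')\le7N+12\pi(S).
$$

If $F\le1/14$, then $D\le24\pi(S)$, and the claim follows. ∎

The reduction follows Khot, Kindler, Mossel and O'Donnell [KKMO07]. Let $q=\lceil1/\phi\rceil+1$. Let $T$ be the operator on functions on $[q]^k$ that resamples each coordinate with probability $\phi$. Inner products are taken under the uniform measure, and $\mathrm{Inf}^{\le D}_i$ denotes the degree-$D$ influence of coordinate $i$. We use two published facts about $g:[q]^k\to[0,1]$ with mean $\mu$.

- **Hypercontractivity** [O'D14, Chapter 10]. There is $p<2$, depending only on $\phi$, with $\langle g,Tg\rangle\le\|g\|_p^2\le\mu^{2/p}$.
- **Majority is Stablest** [MOO10, Theorem 4.4]. For every $\zeta>0$ there are $D$ and $\tau>0$, independent of $k$, such that the following holds. If $\mathrm{Inf}_i^{\le D}(g)<\tau$ for all $i$, then $\langle g,Tg\rangle\le\Pr[X\ge t,Y\ge t]+\zeta$. Here $X,Y$ are standard Gaussians with correlation $1-\phi$, and $\Pr[X\ge t]=\mu$.

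Set $\kappa=\frac1{160}\sqrt{\phi\ln(1/\phi)}$.

**Lemma 6.4.** *For small $\phi$ there are $D$ and $\tau>0$, depending only on $\phi$, such that the following holds. If $0<\mu\le\phi^{1/4}$ and $\langle g,Tg\rangle\ge(1-4\kappa)\mu$, then $\mathrm{Inf}^{\le D}_i(g)\ge\tau$ for some $i$.*

*Proof.* Hypercontractivity gives $\mu\ge\mu_0$ for some $\mu_0=\mu_0(\phi)>0$. Since $\mu\le\phi^{1/4}$, we have $t\ge\frac12\sqrt{\ln(1/\phi)}$.

Write $Y=(1-\phi)X+\sqrt{2\phi-\phi^2}\,Z$, with $Z$ an independent standard Gaussian. If $t\le X\le t+\sqrt\phi$ and $Z<-1$, then $Y<t$. Therefore

$$
\Pr[Y<t\mid X\ge t]\ge\Pr[Z<-1]\,\big(1-e^{-t\sqrt\phi}\big)\ge8\kappa .
$$

Apply Majority is Stablest with $\zeta=\kappa\mu_0$. If all influences were below $\tau$, we would have $\langle g,Tg\rangle\le(1-7\kappa)\mu$, a contradiction. ∎

*Proof of Theorem 6.2.* Take a bipartite unique game with sides $\mathcal U,\mathcal V$ and label set $[k]$. Each edge $e=(u,v)$ has a bijection $\psi_e$ from the labels of $v$ to the labels of $u$. By UGC, for every $\eta>0$ there is $k$ for which it is $\mathsf{NP}$-hard to satisfy more than an $\eta$ fraction of the edges, given that a $1-\eta$ fraction can be satisfied. We choose $\eta\le\phi/4$ at the end.

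We apply the construction below to subgames containing at least half of the edges. Every such subgame has value at least $1-2\eta$. Vertices are always weighted in proportion to their degree in the subgame.

**The instance.** Let $\Omega=\mathcal V\times[q]^k$.

- To sample from $P$, choose $u$ and two independent edges $e=(u,v)$ and $e'=(u,v')$. Choose $x$ uniformly, and obtain $x'$ by resampling each coordinate with probability $\phi$. Output $(v,x\circ\psi_e)$ and $(v',x'\circ\psi_{e'})$.
- To sample from $Q$, choose $v$ and $x$, and choose $x'$ uniformly subject to $x'_i\ne x_i$ for all $i$. Output $(v,x)$ and $(v,x')$.

Apply Lemma 6.3. The nonzero weights are within a polynomial factor of each other. So we can scale and round them to integer multiplicities, changing every flow ratio by a factor of at most $1.2$.

**Completeness.** For a labelling $\ell$ of value at least $1-2\eta$, take $S=\{(v,x):x_{\ell(v)}=1\}$. Then $Q(S,S)=0$ and $\mathrm{val}(S)\le\phi+4\eta\le2\phi$. So the multigraph contains a pair with flow ratio at most $\phi$.

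**Decoding.** A solution of the problem in the theorem now gives $S$ with $\mathrm{val}(S)\le\kappa$. Let $h_v(x)=\mathbf 1[(v,x)\in S]$, and let $g_u(x)=\mathbb E_{e=(u,v)}h_v(x\circ\psi_e)$. Write $\mu_v$ and $\mu_u$ for their means, and $\mu=\pi(S)$.

The eigenvalues of the operator $x\mapsto x'$ that defines $Q$ are powers of $-1/(q-1)$, so they are all at least $-\phi$. With Jensen's inequality, this gives

$$
Q(S,S)\ge\mathbb E_v\mu_v^2-\phi\mu\ge\mathbb E_u\mu_u^2-\phi\mu .
$$

We also have $P(S,\overline S)=\mathbb E_u[\mu_u-\langle g_u,Tg_u\rangle]$.

By the first relation, the vertices with $\mu_u>\phi^{1/4}$ contribute at most $(\kappa+\phi)\phi^{-1/4}\mu\le\mu/4$ to $\mathbb E_u\mu_u$. By the second, those with $\langle g_u,Tg_u\rangle<(1-4\kappa)\mu_u$ contribute at most $\mu/4$. So the set $W$ of vertices $u$ to which Lemma 6.4 applies has weight at least $\mu/2$. Label each $u\in W$ with a coordinate $i_u$ given by that lemma.

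Give each $v$ the list of coordinates with $\mathrm{Inf}_i^{\le D}(h_v)\ge\tau/2$, which has at most $2D/\tau$ entries. Influences are convex, so for at least a $\tau/2$ fraction of the edges $e=(u,v)$ at each $u\in W$, the list of $v$ contains $\psi_e^{-1}(i_u)$. Let $W'$ be the set of vertices with a nonempty list. Each $v\in W'$ has $\mu_v\ge\tau/2$, so the weight of $W'$ is at most $2\mu/\tau$, which is at most $4/\tau$ times the weight of $W$.

Give each $v\in W'$ the best label in its list. This satisfies at least a $\tau^2/(4D)$ fraction of the edges at $W$. These are at least a $\rho\triangleq\tau^3/(20D)$ fraction of all the edges that meet $W\cup W'$.

**Iteration.** Fix these labels, delete all edges meeting $W\cup W'$, and repeat until fewer than half of the original edges remain. The final labelling satisfies at least a $\rho/2$ fraction of the original edges. Since $\rho$ depends only on $\phi$, we may choose $\eta<\rho/2$, which completes the proof. ∎

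## 7 Future Work

For general meta-graphs, our optimal error bound requires exploring a region of volume $\mathrm{poly}(\gamma/\phi)$. The almost-linear exploration of Remark 5.3 loses a square root.

**Open Question 1.** *Can the guarantee of Theorem 5.2 be achieved for every meta-graph in time $\gamma^{1+\epsilon}\,c(H,\phi,\epsilon)$?*

The defect does not require every label to be used, so a meta-graph with a loop is satisfied by a constant labelling. Our results therefore answer Open Question 6 of [Mac22] for finding clusters that follow a given pattern of edges. They do not address the recovery of several sparsely connected clusters, as studied in Chapter 5 of the thesis.

**Open Question 2.** *Which meta-graphs can be learned locally when every label must occupy a constant fraction of the cluster?*

## References

- [ABS15] S. Arora, B. Barak and D. Steurer. Subexponential algorithms for unique games and related problems. *J. ACM* 62(5), 2015.
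- [ACL06] R. Andersen, F. Chung and K. Lang. Local graph partitioning using PageRank vectors. *FOCS*, 2006.
- [AK16] S. Arora and S. Kale. A combinatorial, primal-dual approach to semidefinite programs. *J. ACM* 63(2), 2016.
- [AOPT16] R. Andersen, S. Oveis Gharan, Y. Peres and L. Trevisan. Almost optimal local graph clustering using evolving sets. *J. ACM* 63(2), 2016.
- [BK16] L. Barto and M. Kozik. Robustly solvable constraint satisfaction problems. *SIAM J. Comput.* 45(4), 2016.
- [Bro97] A. Broder. On the resemblance and containment of documents. *Compression and Complexity of Sequences*, 1997.
- [ChMM06] E. Chlamtac, K. Makarychev and Y. Makarychev. How to play unique games using embeddings. *FOCS*, 2006.
- [CMM06] M. Charikar, K. Makarychev and Y. Makarychev. Near-optimal algorithms for unique games. *STOC*, 2006.
- [DK13] V. Dalmau and A. Krokhin. Robust satisfiability for CSPs: hardness and algorithmic results. *ACM Trans. Comput. Theory* 5(4), 2013.
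- [FWY20] K. Fountoulakis, D. Wang and S. Yang. $p$-Norm flow diffusion for local graph clustering. *ICML*, 2020.
- [Hås01] J. Håstad. Some optimal inapproximability results. *J. ACM* 48(4), 2001.
- [Kho02] S. Khot. On the power of unique 2-prover 1-round games. *STOC*, 2002.
- [KKMO07] S. Khot, G. Kindler, E. Mossel and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? *SIAM J. Comput.* 37(1), 2007.
- [KL12] T. C. Kwok and L. C. Lau. Finding small sparse cuts by random walk. *RANDOM*, 2012.
- [LP13] A. Li and P. Peng. Detecting and characterizing small dense bipartite-like subgraphs by the bipartiteness ratio measure. *ISAAC*, 2013.
- [Mac22] P. Macgregor. *On Learning the Structure of Clusters in Graphs*. PhD thesis, arXiv:2212.14345, 2022.
- [MOO10] E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171(1), 2010.
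- [MS21] P. Macgregor and H. Sun. Local algorithms for finding densely connected clusters. *ICML*, 2021.
- [OAI26] OpenAI. The Unique Games Theorem. Preprint, 2026.
- [O'D14] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
- [OZ14] L. Orecchia and Z. Allen-Zhu. Flow-based algorithms for local graph clustering. *SODA*, 2014.
- [Rag08] P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? *STOC*, 2008.
- [RS09] P. Raghavendra and D. Steurer. How to round any CSP. *FOCS*, 2009.
- [ST13] D. Spielman and S.-H. Teng. A local clustering algorithm for massive graphs and its application to nearly linear time graph partitioning. *SIAM J. Comput.* 42(1), 2013.
- [SW19] T. Saranurak and D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. *SODA*, 2019.
- [Tre12] L. Trevisan. Max cut and the smallest eigenvalue. *SIAM J. Comput.* 41(6), 2012.
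- [WFH+17] D. Wang, K. Fountoulakis, M. Henzinger, M. Mahoney and S. Rao. Capacity releasing diffusion for speed and locality. *ICML*, 2017.
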